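\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Minimality in looking down]{Minimal and non-minimal BPI spaces in looking down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne, Li and Rajala proved that the Heisenberg group is not minimal in looking down. We prove that a homogeneous group is minimal only if it is Euclidean. We also prove that a differentiability space of Hausdorff dimension $Q$ with a self-similar chart of dimension $k$ is never minimal when $Q\ge k+1$. In integer dimension such a space is therefore minimal exactly when it is rectifiable.

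The bound $k+1$ is sharp: we construct minimal BPI spaces of every non-integer dimension. This answers negatively the question of Li and Schul whether rectifiable BPI spaces are the only minimal ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

BPI spaces are the roughly self-similar Ahlfors regular spaces of David and Semmes \cite{DS}. Given two of them of the same dimension, $X$ \emph{looks down on} $Y$, written $X\succeq Y$, if a Lipschitz map sends a closed subset of $X$ onto a set of positive measure in $Y$. We call $X$ \emph{minimal} if $X\succeq Y$ implies $Y\succeq X$ for every BPI space $Y$, as in \cite{LLR,JR,LS}. We write $X\succ Y$ when $X\succeq Y$ and $Y\not\succeq X$.

Rectifiable BPI spaces are minimal by a theorem of Kirchheim \cite{Ki}. Le Donne, Li and Rajala \cite{LLR} showed that the Heisenberg group is not minimal. Joseph and Rajala \cite{JR} proved the same for non-Euclidean products of snowflaked lines. Our first theorem contains both results and covers all Carnot groups.

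\begin{theorem}\label{thm:groups}
A homogeneous group with a homogeneous distance is minimal in looking down if and only if it is Euclidean. In fact, every non-Euclidean homogeneous group looks down on a BPI space that looks down on no homogeneous group.
\end{theorem}

More recently, Li and Schul \cite{LS} proved that every unrectifiable space of positive lower density has a subset that admits a Lipschitz map with image of positive measure and without biLipschitz pieces. This does not decide minimality, and they asked whether rectifiable BPI spaces are the only minimal ones. We show that this is so in integer dimension for a class of spaces that need not have any group structure.

A Lipschitz map $h\colon X\to\R^k$ is a \emph{chart}, in the sense of Cheeger \cite{Ch}, if every Lipschitz function on $X$ has a unique differential with respect to $h$ almost everywhere. The pair $(X,h)$ is \emph{self-similar} if every ball contains a rescaled copy, of comparable size, of one fixed ball together with the restriction of $h$; see Definition~\ref{def:ss}. Carnot groups with their horizontal projections are examples, by Pansu's theorem \cite{Pa}.

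\begin{theorem}\label{thm:diff}
Let $X$ be a complete Ahlfors $Q$-regular space with a chart $h\colon X\to\R^k$, $k\ge1$, such that $(X,h)$ is self-similar.
\begin{enumerate}
\item If $Q\ge k+1$, there is an infinite sequence of BPI spaces $X\succ X_1\succ X_2\succ\cdots$.
\item If $Q$ is an integer, then $X$ is minimal if and only if it is rectifiable.
\end{enumerate}
\end{theorem}

In general, however, the question of Li and Schul has a negative answer. The examples also show that the bound $Q\ge k+1$ cannot be lowered.

\begin{theorem}\label{thm:minimal}
For every non-integer $Q>0$ there is a compact BPI space of dimension $Q$ that is minimal in looking down. If $Q>1$, it has a self-similar chart of dimension $\lfloor Q\rfloor$.
\end{theorem}

What we do not settle is whether an \emph{arbitrary} minimal BPI space of integer dimension is rectifiable. Our construction of smaller spaces uses exact self-similarity. We also note that, as explained in \cite{JR}, the original definition of minimality in \cite{DS} asks for BPI equivalence and is stronger than ours. The non-minimality results above hold for both definitions, while Theorem~\ref{thm:minimal} concerns the one stated here.

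The smaller spaces are obtained by adding shortcuts, which is the method of \cite{LLR}. There a shortcut joins two points and cannot be seen from outside a ball. Here it is an arbitrary regular quotient of a porous set, and it may change distances far away. As in \cite{LS}, the shortcuts are transversal to a map into $\R^k$.

The spaces in Theorem~\ref{thm:minimal} are Cantor sets when $Q<1$ and variants of Laakso's spaces \cite{La} when $1<Q<2$. For $Q>2$ they are higher-dimensional analogues; compare \cite{CK}, and see \cite{BW} for shortcuts in Laakso spaces. The proof uses the fact that in dimension less than one a Lipschitz map groups cylinders into clusters of bounded size. Arguments of this kind are familiar from the Lipschitz classification of self-similar Cantor sets \cite{FM}. The closest result we know is that of Balka and Keleti \cite{BK} on Lipschitz surjections from a homogeneous Cantor set onto another self-similar set; see also \cite{RX,Ga}. Here the target is an arbitrary BPI space, and the clusters vary over a $k$-dimensional base.

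The shortening construction is carried out in Section~\ref{sec:short}. Theorems~\ref{thm:diff}, \ref{thm:minimal} and \ref{thm:groups} are proved in Sections~\ref{sec:diff}, \ref{sec:min} and \ref{sec:groups}, respectively.

\section{Preliminaries}

The spaces $X,Y,W$ are complete and Ahlfors $Q$-regular, and $\mu=\HH^Q$. Balls are open, $|V|$ is the Lebesgue measure of $V\subset\R^k$, and $[m]=\{1,\dots,m\}$. The letters $C$ and $c$ denote positive constants independent of points and scales. An \emph{$r$-chain} is a finite sequence whose consecutive points are at distance at most $r$.

The space $X$ is \emph{BPI} if for any two balls $B(x_1,r_1)$, $B(x_2,r_2)$ with radii at most $\diam X$, a closed subset of the first with measure at least $cr_1^Q$ embeds in the second by a map that multiplies distances by $r_2/r_1$ up to a factor $C$. A \emph{weak tangent} of $X$ is a pointed Gromov--Hausdorff limit of spaces $(X,d/r_j,x_j)$ with $r_j\to0$. We use two facts from \cite[Chapters 9 and 11]{DS}. The relation $\succeq$ is transitive. A weak tangent $X'$ of a BPI space $X$ is BPI and satisfies $X\succeq X'\succeq X$.

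\subsection{Regular maps and porous sets}

A map $g$ is \emph{regular} if it is Lipschitz and every set $D$ with $\diam g(D)\le r$ can be covered by $C$ balls of radius $Cr$. The following properties follow from the definition.
\begin{itemize}
\item Regularity passes to compositions, and to limits when the constants are uniform.
\item Regular maps preserve Hausdorff measures up to bounded factors. A regular image of a compact Ahlfors regular space is Ahlfors regular.
\item If $\psi$ is a Lipschitz surjection, $g$ is Lipschitz and $g\circ\psi$ is regular, then $g$ is regular.
\item If $g$ is regular and $\Gamma$ is an $r$-chain, then
\begin{equation}\label{eq:chain}
\diam g(\Gamma)\le r\quad\Longrightarrow\quad\diam\Gamma\le Cr.
\end{equation}
\end{itemize}

For a finite alphabet $\A$ and $0<\lambda<1$, let $\A^\N_\lambda$ be $\A^\N$ with the distance $\lambda^n$, where $n$ is the first index at which two sequences differ. It is Ahlfors regular of dimension $\log\#\A/\log(1/\lambda)$. Expansion in base $m$ is a regular surjection $[m]^\N_{1/m}\to[0,1]$.

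A set $E\subset X$ is \emph{$\theta$-porous at scale $t$} if every ball of radius $t$ contains a ball of radius $\theta t$ that misses $E$. It is \emph{porous} if this holds for one $\theta$ and all $t\le1$. Ahlfors regular subsets of dimension less than $Q$ are porous. If $E\subset B(x,r)$ is $\theta$-porous at all scales in $[\delta r,r]$, then
\begin{equation}\label{eq:porous}
E\text{ can be covered by }C\delta^{\alpha-Q}\text{ balls of radius }\delta r,
\end{equation}
where $C$ and $\alpha>0$ depend only on $\theta$ and $X$. These facts are standard; see \cite[Chapter 5]{DS}.

\subsection{Blow-ups}

The next lemma is a form of the blow-up principle of \cite[Chapter 12]{DS}.

\begin{lemma}\label{lem:blow}
Let $P$ be a compact metric space and let $d'$ be a further semi-distance on $P$. Suppose that for every ball $B(y,r)\subset Y$ of small radius there is a map $\phi\colon P\to(B(y,r),d/r)$ that is regular and $d'$-Lipschitz, with constants independent of the ball. If $Y\succeq W$, then there is a regular $d'$-Lipschitz map from $P$ to a weak tangent of $W$.
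\end{lemma}

\begin{proof}
Let $Z\subset Y$ be compact and let $f\colon Z\to W$ be Lipschitz with $\mu(f(Z))>0$. Put $\nu=f_\#(\mu|_Z)$. By Lebesgue differentiation, for $\mu$-almost every $w\in W$ there is $\theta<\infty$ such that
\[
|\nu-\theta\mu|(B(w,r))=o(r^Q).
\]
Since $f$ maps null sets to null sets, some such $w$ is the image of a density point $y$ of $Z$.

Take $r_j\to0$ and the corresponding maps $\phi_j\colon P\to B(y,r_j)$. Let $z_j(p)$ be a point of $Z$ nearest to $\phi_j(p)$. Then $d(z_j(p),\phi_j(p))=o(r_j)$ uniformly in $p$. Along a subsequence, the maps $f\circ z_j\colon P\to(W,d/r_j,w)$ converge to a map $g$ into a weak tangent, and $g$ is both Lipschitz and $d'$-Lipschitz.

Suppose that $\diam g(D)\le t\le1$, and let $j$ be large. Take a maximal $tr_j$-separated subset of $\phi_j(D)$. The balls of radius $tr_j/2$ about its points are disjoint, and each meets $Z$ in measure at least $c(tr_j)^Q$. These intersections are mapped by $f$ into one ball of radius $Ctr_j$ contained in $B(w,Cr_j)$. That ball has $\nu$-measure at most $C(\theta+1)(tr_j)^Q$. Hence the separated set has bounded cardinality. By the regularity of $\phi_j$, the set $D$ is covered by $C$ balls of radius $Ct$.
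\end{proof}

\subsection{Self-similar pairs}

\begin{definition}\label{def:ss}
Let $h\colon X\to\R^k$ be Lipschitz, $k\ge0$, and fix a ball $B(o,R)$. A \emph{copy} with ratio $\lambda_S>0$ is a bijection $S$ from $B(o,R)$ onto the ball $B(o_S,\lambda_SR)$, where $o_S=S(o)$, such that
\[
d(Sx,Sy)=\lambda_Sd(x,y),\qquad |h(Sx)-h(Sy)|=\lambda_S|h(x)-h(y)|.
\]
It \emph{lies in} $B(x,r)$ if $d(x,o_S)+\lambda_SR\le r$. The pair $(X,h)$ is \emph{self-similar} if, for some $o$, $R$ and $c$, a copy with $\lambda_S\ge cr$ lies in every ball $B(x,r)$ with $r\le\diam X$.
\end{definition}

In this case $X$ is BPI. We always rescale so that $R=10$ and $h$ is $1$-Lipschitz. For every copy we have $h\circ S=\lambda_SO_Sh+b_S$ with $O_S$ orthogonal. If $S'$ lies in $B(o,10)$, then $S\circ S'$ is again a copy. Passing to limits, we see that every ball in a weak tangent of $(X,h)$ also contains a copy of comparable size.

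We say that $u\colon X\to\R^N$ is \emph{$\eta$-affine on $S$} if there is a linear map $A$ with
\[
|u(x)-u(y)-A(h(x)-h(y))|\le\eta\lambda_S\qquad\text{for }x,y\in B(o_S,10\lambda_S).
\]
Put $s=Q-k$. We consider three conditions on a self-similar pair.

\begin{itemize}
\item[(D)] For every Lipschitz $u\colon X\to\R^N$ and every $\eta>0$, the map $u$ is $\eta$-affine on some copy lying in $B(o,10)$.
\item[(M)] For $x\in B(o,5)$, $r\le1$ and Borel sets $V\subset\R^k$,
\[
\mu(B(x,r)\cap h^{-1}(V))\le Cr^s|V|.
\]
If $V\subset B(h(x),cr)$, the left side is also at least $cr^s|V|$.
\item[(F)] There is a $K_0$-Lipschitz function $u$, equal to $1$ on $B(o,1/2)$ and to $0$ outside $B(o,1)$, with the following property. For each $\eta>0$ there is $c_\eta>0$ such that in every ball $B(x,r)$, $r\le1$, lies a copy with $\lambda_S\ge c_\eta r$ on whose range
\begin{equation}\label{eq:flat}
|u(y)-u(z)|\le K_0|h(y)-h(z)|+\eta\lambda_S.
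\end{equation}
\end{itemize}

\begin{lemma}\label{lem:basic}
Suppose that \textup{(D)} and \textup{(M)} hold.
\begin{enumerate}
\item If $x\in B(o,5)$ and $|t-h(x)|<c$, then $\dist(x,h^{-1}(t))\le C|t-h(x)|$.
\item If $x\in B(o,4)$ and $0<\tau\le r\le1/2$, then a maximal $\tau$-separated subset of $B(x,r)\cap h^{-1}(h(x))$ has cardinality comparable to $(r/\tau)^s$. In particular $s\ge0$, and this piece of the fiber has $\HH^s$-measure comparable to $r^s$.
\item Let $\eta\le1$ and let $u\colon X\to\R^N$ be $1$-Lipschitz. In every ball $B(x,r)$, $r\le1$, lies a copy with $\lambda_S\ge c_\eta r$ on which $u$ is $\eta$-affine with $\|A\|\le C$. The constants do not depend on $u$, and $C$ does not depend on $\eta$.
\item Condition \textup{(F)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M), the set $h(B(x,r))$ is dense in $B(h(x),cr)$. Since closed balls are compact, (1) follows.

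For (2), the balls of radius $\tau/2$ about the separated points are disjoint. They lie in $B(x,2r)\cap h^{-1}(B(h(x),\tau))$, which has measure at most $Cr^s\tau^k$. On the other hand, by (1) the balls of radius $2\tau$ cover $B(x,r/2)\cap h^{-1}(B(h(x),c\tau))$, which has measure at least $cr^s\tau^k$.

The $1$-Lipschitz maps $B(o,10)\to\R^N$ form a compact set modulo constants. So by (D) there are finitely many copies such that each of these maps is $\eta$-affine on one of them. To get (3), apply this to $\lambda_{S'}^{-1}u\circ S'$, where $S'$ is a copy of comparable size lying in $B(x,r)$. The bound on $A$ follows from (1). Finally, (3) gives (F) for any Lipschitz bump function $u$.
\end{proof}

\section{Shortening a self-similar space}\label{sec:short}

In this section we insert a prescribed quotient of a porous set at all places and scales of $X$.

\begin{theorem}\label{thm:insert}
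Let $(X,h)$ be a self-similar pair satisfying \textup{(F)}. Let $E\subset B(o,1/2)$ be nonempty, compact and porous, and let $\psi\colon E\to T$ be a regular map into a metric space. Then there is a self-similar pair $(Y,h)$ of dimension $Q$ such that $X\succeq Y$ and the following hold.
\begin{enumerate}
\item If $Y\succeq W$, there is a regular map $g$ from $B(o,1)$ to a weak tangent of $W$ with
\begin{equation}\label{eq:g}
d(g(x),g(y))\le C\big(|h(x)-h(y)|+d_T(\psi(x),\psi(y))\big)\qquad\text{for }x,y\in E.
\end{equation}
\item If $(X,h)$ satisfies \textup{(D)} and \textup{(M)}, then so does $(Y,h)$. If moreover $Y\succeq X$, there is a regular map $g\colon B(o,1)\to B(o,1)$ that satisfies \eqref{eq:g} and $h\circ g=Ah+b$, with $A$ invertible.
\end{enumerate}
\end{theorem}

\subsection{Constructing the shortcuts}

Rescale $T$ so that $\psi$ is $1$-Lipschitz, and define on $E$
\[
\rho(x,y)=\max\{|h(x)-h(y)|,\,d_T(\psi(x),\psi(y))\}\le d(x,y).
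\]
Let $u$ and $K_0$ be as in (F), and set
\[
c_0=\frac1{K_0+1},\qquad \Lambda=1+\frac8{c_0},\qquad \eta=\frac1\Lambda.
\]

Let $U_0=\{o\}$ and $U_{n+1}=\bigcup_{y\in U_n}B(y,2^{-n})$. Put $\Omega=\bigcup_nU_n$ and $K=\overline\Omega$. Then $B(o,1)\subset\Omega\subset B(o,2)$. Every ball $B(x,r)$ with $x\in K$ and $r\le1$ contains a ball of radius $r/8$ inside $\Omega$. In particular $K$ is Ahlfors $Q$-regular.

Call a copy \emph{admissible} if it lies in $B(o,10)$, has ratio at most $1/10$, has range in $\Omega\setminus E$, and satisfies \eqref{eq:flat}. By (F) and the porosity of $E$, an admissible copy with ratio at least $cr$ lies in each ball $B(x,r)$ with $x\in K$ and $r\le1$. Selecting greedily by dyadic size, we find admissible copies $S_i$, with ratios $\lambda_i$, such that
\begin{itemize}
\item the sets $S_i(\Omega)$ are pairwise disjoint;
\item for every admissible $S$, the set $S(\Omega)$ meets some $S_i(\Omega)$ with $\lambda_i\ge\lambda_S/2$.
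\end{itemize}

For a word $w=i_1\cdots i_n$, possibly empty, let $S_w=S_{i_1}\circ\dots\circ S_{i_n}$, with ratio $\lambda_w$ and range $B_w$. Put $\Omega_w=S_w(\Omega)$ and $E_w=S_w(E)$. Then $B_{wi}\subset\Omega_w\setminus E_w$, and any two of the sets $\Omega_w$ are nested or disjoint. Moreover $E_w$ meets $\Omega_v$ only if $v$ is a prefix of $w$. In particular the sets $E_w$ are pairwise disjoint.

\begin{lemma}\label{lem:dense}
In every ball $B(x,r)$ with $x\in K$ and $r\le1$ lies some $S_w$ with $\lambda_w\ge cr$.
\end{lemma}

\begin{proof}
We may assume that $x\in\Omega$, and it suffices to find the copy in $B(x,14r)$. By construction, if $y\in\Omega_w$ and $r\le\lambda_w$, then $B(y,r)$ meets some $\Omega_{wi}$ with $\lambda_{wi}\ge cr$. Apply this with $y=x$ and with the longest word $w$ such that $x\in\Omega_w$ and $\lambda_w\ge r$. If $\lambda_{wi}<r$, we are done.

Otherwise $x\notin\Omega_{wi}$. Apply the same statement at a point of $\Omega_{wi}\cap B(x,r)$. We get $v=wij$ such that $\lambda_v\ge cr$ and $\Omega_v$ meets $B(x,2r)$. Since $x\notin B_v$, we have $10\lambda_v<2r+2\lambda_v$. So $\lambda_v<r$, and $S_v$ is the required copy.
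\end{proof}

A pair of points $x,y\in E_w$ is a \emph{shortcut of type $w$}. Its cost is
\[
\rho_w(x,y)=\lambda_w\rho(S_w^{-1}x,S_w^{-1}y).
\]
Any other pair in $X$ is a \emph{walk}, and its cost is $d(x,y)$. An \emph{itinerary} is a finite sequence $\x=(x_0,\dots,x_N)$, and $\cost(\x)$ is the sum of the costs of its steps. Let $d'(x,y)$ be the infimum of the costs of itineraries from $x$ to $y$. It is a semi-distance, and
\[
|h(x)-h(y)|\le d'(x,y)\le d(x,y).
\]
Interior points of an itinerary that lie outside $K$ can be deleted without increasing the cost. Hence
\begin{equation}\label{eq:Slip}
d'(S_wx,S_wy)\le\lambda_wd'(x,y)\qquad\text{for }x,y\in K.
\end{equation}

\subsection{Properties of the new distance}

The main point is that the shortcuts do not make the space collapse. Diameters below refer to $d$.

\begin{lemma}\label{lem:key}
\textup{(a)} An itinerary joining $E_w$ to $X\setminus\Omega_w$ costs at least $c_0\lambda_w$.

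\textup{(b)} An itinerary $\x$ satisfies $\diam\x\le\Lambda\cost(\x)$, unless for some $w$ it is contained in $\Omega_w$ and contains a shortcut of type $w$.
\end{lemma}

\begin{proof}
We prove both statements by induction on the number $N$ of steps. The case $N=0$ is trivial.

We first prove (a), assuming both statements for fewer steps. Passing to a subitinerary, we may suppose that
\[
x_0\in E_w,\qquad x_1,\dots,x_{N-1}\in\Omega_w\setminus E_w,\qquad x_N\notin\Omega_w.
\]
Then the first and last steps are walks, and $w$ is a proper prefix of the type of every shortcut. If $x_N\notin B_w$, the last step costs at least $8\lambda_w$. Otherwise the function $u_w=\lambda_wu\circ S_w^{-1}$ is defined along $\x$, with $u_w(x_0)=\lambda_w$ and $u_w(x_N)=0$.

We divide $[0,N]$ from left to right into intervals $[a,b]$. If $(x_a,x_{a+1})$ is a walk, take $b=a+1$. Then $|u_w(x_a)-u_w(x_b)|$ is at most $K_0$ times the cost of this step.

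If $(x_a,x_{a+1})$ is a shortcut, it lies in some $\Omega_{wi}$. Let $b$ be the largest index with $x_a,\dots,x_b\in B_{wi}$, so that $1\le a<b<N$. The itinerary $(x_a,\dots,x_{b+1})$ has fewer than $N$ steps and diameter at least $8\lambda_{wi}$. The exception in (b) does not apply to it, because a type $v$ with $x_a\in\Omega_v$ satisfies $\Omega_v\subset\Omega_{wi}$. So its cost is at least $8\eta\lambda_{wi}$. By \eqref{eq:flat},
\[
|u_w(x_a)-u_w(x_b)|\le K_0\cost(x_a,\dots,x_b)+\tfrac18\cost(x_a,\dots,x_{b+1}).
\]
When we sum over the intervals, each step occurs at most twice in the last terms. Therefore $\lambda_w\le(K_0+\frac14)\cost(\x)$, which proves (a).

We now prove (b), assuming (a) for at most $N$ steps. For each shortcut of $\x$, say of type $w$, take the largest block of consecutive points that contains it and lies in $\Omega_w$. Two such blocks are nested or have no index in common. If a block is all of $\x$, we are in the exceptional case.

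Otherwise consider the blocks that are maximal under inclusion. A block of type $w$ has diameter at most $4\lambda_w$. When extended by one step to a point outside $\Omega_w$, it costs at least $c_0\lambda_w$ by (a). Each step belongs to at most two extended blocks, and the steps outside the blocks are walks. Hence $\diam\x\le(1+8/c_0)\cost(\x)$.
\end{proof}

Let $Y$ be the metric quotient of $(K,d')$ and let $\pi\colon K\to Y$ be the projection. The map $h$ descends to $Y$.

\begin{lemma}\label{lem:reg}
The map $\pi\colon(K,d)\to Y$ is regular.
\end{lemma}

\begin{proof}
Let $D\subset K$ have $d'$-diameter at most $r$, and fix $x\in D$. Call $w$ \emph{large} if $c_0\lambda_w>4r$. Given two distinct words, one of them, say $v$, is not a prefix of the other, say $w$. Then $E_w\cap\Omega_v=\emptyset$, and so $d'(E_v,E_w)\ge c_0\lambda_v$ by Lemma~\ref{lem:key}(a). Thus at most one set $E_w$ with $w$ large meets $\{d'(x,\cdot)<2r\}$.

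Join $x$ to $y\in D$ by an itinerary of cost less than $2r$. By Lemma~\ref{lem:key}(b), a subitinerary with no shortcut of large type has diameter at most $Cr$. So $d(x,y)\le Cr$ unless the itinerary visits the large set $E_w$. In that case let $p$ and $q$ be its first and last points in $E_w$. Then $d(x,p)\le Cr$ and $d(q,y)\le Cr$.

Between consecutive visits to $E_w$, the itinerary is either one shortcut of type $w$ or has no shortcut of large type. In the second case the exception in Lemma~\ref{lem:key}(b) does not occur, because prefixes of $w$ are large. Hence $\rho_w(p,q)\le2\Lambda r$. As $y$ varies, the points $q$ therefore form a set of $\rho_w$-diameter at most $Cr$. Since $\psi$ is regular, this set is covered by $C$ balls of radius $Cr$. The same then holds for $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:insert}}

By Lemma~\ref{lem:reg}, the space $Y$ is Ahlfors $Q$-regular, with measure comparable to $\pi_\#(\mu|_K)$.

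Fix $e\in E$ and put $R'=c_0/3$. By Lemma~\ref{lem:key}(a), an itinerary that starts in $\{d'(S_we,\cdot)<R'\lambda_w\}$ and costs less than $2R'\lambda_w$ stays in $\Omega_w$. The map $S_w$ is a bijection from itineraries in $\Omega$ to itineraries in $\Omega_w$, and it multiplies costs by $\lambda_w$. Consequently it induces a copy
\[
B_Y(\pi(e),R')\to B_Y(\pi(S_we),R'\lambda_w).
\]
By Lemma~\ref{lem:dense}, the pair $(Y,h)$ is self-similar. The map $\pi$ shows that $X\succeq Y$.

To prove (1), apply Lemma~\ref{lem:blow} with $P=K$ and the maps $\pi\circ S_w$. Its hypotheses hold by \eqref{eq:Slip} and Lemmas~\ref{lem:dense} and \ref{lem:reg}. We get a regular $d'$-Lipschitz map $g$ on $K$. It satisfies \eqref{eq:g} because $d'\le\rho$ on $E$.

Now assume (D) and (M). The upper bound in (M) for $Y$ follows from the regularity of $\pi$. The lower bound follows from $\pi(B(x,r))\subset B_Y(\pi(x),r)$, where $B(x,r)\subset\Omega$ when $d'(e,x)<R'$ and $r\le R'$. Given a Lipschitz map $f$ on $Y$, choose a small copy near $e$ on which $f\circ\pi$ is almost affine. Inside it choose some $S_w$ of comparable size, by Lemma~\ref{lem:dense}. This gives (D) for $Y$.

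Finally, suppose that $Y\succeq X$, and let $g\colon K\to X'$ be regular and $d'$-Lipschitz, where $(X',h')$ is a weak tangent of $(X,h)$. As $S$ ranges over the copies in $X'$, the open sets $S(B(o,1))$ cover $X'$ up to a porous set. Since $g(K)$ has positive measure, it meets one of them. By Lemma~\ref{lem:dense} there are $S$ and $w$ such that
\begin{equation}\label{eq:return}
S^{-1}\circ g\circ S_w
\end{equation}
maps $K$ into $B(o,1)$. This map is again regular and $d'$-Lipschitz, and we rename it $g$.

By Lemmas~\ref{lem:basic}(3) and \ref{lem:dense}, there are words $w_j$ with $\lambda_{w_j}\to0$ such that $h\circ g$ is $(1/j)$-affine on $S_{w_j}$, with bounded linear parts. After rescaling, a subsequence of $g\circ S_{w_j}$ converges to a regular $d'$-Lipschitz map into a weak tangent, whose composition with $h'$ is an affine function of $h$. Apply \eqref{eq:return} once more to obtain $g\colon K\to B(o,1)$ with $h\circ g=Ah+b$. If $A$ were singular, $g(K)$ would be null by (M). So $A$ is invertible. \qed

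\section{Differentiability spaces}\label{sec:diff}

We first verify (D) and (M) for charts. Then we choose $E$ and $\psi$ so that the map $g$ of Theorem~\ref{thm:insert}(2) cannot exist.

\begin{lemma}\label{lem:chart}
If $(X,h)$ is self-similar and $h$ is a chart, then \textup{(D)} and \textup{(M)} hold.
\end{lemma}

\begin{proof}
For (D), take copies that lie in small balls around a point of differentiability and have comparable size.

For (M) we use a theorem of Cheeger, Kleiner and Schioppa \cite[Theorem 1.11]{CKS}. At almost every point of a doubling differentiability space, the measured blow-ups $(\hat X,\hat\mu,\hat h)$ have the following property, for a certain norm on $\R^k$. For each unit vector $v$, the measure $\hat\mu$ is an integral of arclength measures on geodesic lines along which $\hat h$ has constant velocity $v$.

Fix such a blow-up. The measure $\hat\mu$ is Ahlfors $Q$-regular. Translating the parameter along the lines gives, for every $v\in\R^k$,
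\[
\hat\mu\big(B(x,r)\cap\hat h^{-1}(V)\big)\le\hat\mu\big(B(x,r+C|v|)\cap\hat h^{-1}(V+v)\big).
\]
Averaging over $|v|<r$ and using Fubini's theorem, we bound the left side by $Cr^s|V|$. Now let $V\subset B(\hat h(x),r)$. Apply the inequality to $V-v$ and average over $|v|<2r$. This gives $\hat\mu(B(x,Cr)\cap\hat h^{-1}(V))\ge cr^s|V|$. Since $\hat X$ contains a copy of $B(o,10)$, condition (M) follows.
\end{proof}

\begin{proposition}\label{prop:step}
Let $(X,h)$ be self-similar and satisfy \textup{(D)} and \textup{(M)}, with $k\ge1$ and $s\ge1$. Then $X\succ Y$ for a self-similar pair $(Y,h)$ that satisfies \textup{(D)} and \textup{(M)} with the same $k$ and $Q$.
\end{proposition}

\subsection{Fibers of dimension greater than one}

Assume that $s>1$. We turn a set of almost full dimension into a union of curves contained in fibers.

Let $m$ be a large integer. Choose a $(5/m)$-separated set $V_0\subset B(0,c)\subset\R^k$ with at least $cm^k$ points. Let $x\in B(o,1)$, $r\le1/10$ and $a\in V_0$. By Lemma~\ref{lem:basic}(1) and (2), the set $B(x,r)\cap h^{-1}(h(x)+ra)$ contains $mm'$ points that are $(5r/m)$-separated, where $m'=\lfloor cm^{s-1}\rfloor\ge1$. Points belonging to different $a$ are also $(5r/m)$-separated, because $h$ is $1$-Lipschitz. Label all these points by $[m]\times V_0\times[m']$. Choose $\A\subset V_0\times[m']$ with
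\[
cm^{Q-1}\le\#\A<m^{Q-1},
\]
and keep the points with labels in $[m]\times\A$.

Start at $x=o$ and iterate this choice with $r=m^{-n}/10$ for $n=0,1,\dots$. The descendants of a point stay within $2r$ of it. In the limit we obtain a biLipschitz embedding of $[m]^\N_{1/m}\times\A^\N_{1/m}$ onto a set $E\subset B(o,1/2)$, on which $h$ is a Lipschitz function of the second factor alone. The dimension $q$ of $E$ is less than $Q$, so $E$ is porous. Also $q\to Q$ as $m\to\infty$. Expansion of the first factor in base $m$ gives a regular surjection
\[
\psi\colon E\to T=[0,1]\times\A^\N_{1/m}.
\]

Let $Y$ be given by Theorem~\ref{thm:insert}, and suppose that $Y\succeq X$. By \eqref{eq:g} we have $g|_E=\gamma\circ\psi$ for a regular map $\gamma\colon T\to X$. Since $h\circ g=Ah+b$, each curve $\gamma(\cdot,\omega)$ lies in a fiber of $h$.

Let $\kappa>0$ be the supremum of the Lipschitz constants of these curves. Choose $\omega_0$ and $t_0<t_1$ such that $d(\gamma(t_0,\omega_0),\gamma(t_1,\omega_0))>\kappa(t_1-t_0)/2$. Put
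\[
u=d(\gamma(t_0,\omega_0),\cdot),\qquad \varphi_\omega(t)=u(\gamma(t,\omega))-\kappa t/2.
\]
For $\omega$ near $\omega_0$ we have $\varphi_\omega(t_1)>\varphi_\omega(t_0)$. Consider the set of $t\in[t_0,t_1]$ such that
\begin{equation}\label{eq:rise}
\varphi_\omega(t')\ge\varphi_\omega(t)\qquad\text{for all }t'\in[t,t_1].
\end{equation}
Its image under the Lipschitz function $\varphi_\omega$ contains $[\varphi_\omega(t_0),\varphi_\omega(t_1)]$, so it has positive length. By Fubini's theorem, there is $\tau>0$ such that the set $Z$ of pairs $(t,\omega)$ satisfying \eqref{eq:rise} and $t_0\le t\le t_1-\tau$ has positive $\HH^q$-measure. Hence $\HH^q(\gamma(Z))>0$.

Let $S$ be a copy with $\lambda_S\le\kappa\tau$ on which $u$ is $\frac14$-affine. We claim that $B(o_S,\lambda_S)$ misses $\gamma(Z)$. Suppose it contains $\gamma(t,\omega)$ with $(t,\omega)\in Z$. Then $\gamma(t+\lambda_S/\kappa,\omega)$ is in the range of $S$ and in the same fiber. By \eqref{eq:rise}, the values of $u$ at the two points differ by at least $\lambda_S/2$, a contradiction.

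By Lemma~\ref{lem:basic}(3), the set $\gamma(Z)$ is thus porous at all small scales, with a constant that depends only on $(X,h)$. By \eqref{eq:porous} we get $q\le Q-\alpha$ with $\alpha>0$ independent of $m$. For large $m$ this is false. Proposition~\ref{prop:step} follows for $s>1$.

\subsection{Fibers of dimension one}

Assume that $s=1$. There is now no room for the previous construction. We use instead the relative position of the fibers that contain long chains.

\begin{lemma}\label{lem:sparse}
There is $\delta>0$ with the following property. Let $x\in B(o,1)$ and $0<r\le\ell\le1/3$. Let $H$ be the set of $t\in\R^k$ such that $h^{-1}(t)$ contains a $\delta r$-chain from $B(x,\ell/2)$ to $X\setminus B(x,\ell)$. Then the $\delta r$-neighborhood of $H$ contains no ball of radius $r$.
\end{lemma}

\begin{proof}
Put $u=d(x,\cdot)$ and $\Phi=(h,u)\colon X\to\R^{k+1}=\R^Q$. We claim that for each $\eps>0$ there is $\delta\in(0,1)$ such that, for every ball $B$ of radius $r\le1$, the $2\delta r$-neighborhood of $\Phi(B)$ has volume at most $\eps r^Q$.

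Fix small $\eta$ and $\delta_0$. Consider the copies $S$ with $\delta_0r\le\lambda_S\le r$ on which $u$ is $\eta$-affine with bounded linear part. Let $Z$ be the part of $B$ not covered by the corresponding balls $B(o_S,\lambda_S)$. By Lemma~\ref{lem:basic}(3) and \eqref{eq:porous}, the $\delta_0r$-neighborhood of $\Phi(Z)$ has volume at most $C_\eta\delta_0^{\alpha}r^Q$, where $\alpha=\alpha(\eta)>0$.

By the Vitali covering lemma, $B\setminus Z$ is covered by balls $B(o_S,5\lambda_S)$ with $\sum\lambda_S^Q\le Cr^Q$. The image of such a ball lies within $\eta\lambda_S$ of a hyperplane and has diameter at most $C\lambda_S$. So its $\eta\lambda_S$-neighborhood has volume at most $C\eta\lambda_S^Q$. The claim follows by choosing first $\eta$, then $\delta_0$, and then $\delta=\eta\delta_0/2$.

Suppose now that the $\delta r$-neighborhood of $H$ contains $B(b,r)$. By (M), the set
\[
D=B(x,2\ell)\cap h^{-1}(B(b,2r))
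\]
is covered by $C\ell/r$ balls of radius $r$. Because of the chains, the $2\delta r$-neighborhood of $\Phi(D)$ contains $B(b,r)\times[\ell/2,\ell]$. Thus $c\ell r^k\le C(\ell/r)\eps r^{k+1}$, which is false for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:blocks}
For each $M\in\N$ there is $C_1$ with the following property. Given $a_1,\dots,a_M\in\R^k$ and $\eps>0$, there are $r\in(0,\eps]$, $t\in\R^k$, compact sets
\[
H_i\subset F_i:=B(o,1)\cap h^{-1}(t+ra_i),
\]
and a map $\psi\colon\bigcup_iH_i\to[0,1]$, regular with constant $C_1$, such that one of the following holds.
\begin{itemize}
\item[(i)] $\psi=0$, and each $H_i$ is a single point of an $\eps r$-chain in $F_i$ of diameter at least $r/\eps$.
\item[(ii)] Each $\psi(H_i)$ is an interval $[0,\tau_i]$ with $\tau_i\ge1/C_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $t$ \emph{$(\eps,r)$-long} if $B(o,1/2)\cap h^{-1}(t)$ contains an $\eps r$-chain of diameter at least $r/\eps$. This forces $r\le\eps$.

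Suppose first that for every $\eps>0$ there is a ball $B(t,r)$ all of whose points are $(\eps,r)$-long. Take $N>1+\max|a_i|$, use this with $\eps/N$, and replace $r$ by $r/N$. We obtain (i).

Otherwise there is $\eps_0$ such that every ball $B(t,r)$ contains a point that is not $(\eps_0,r)$-long. By Lemma~\ref{lem:basic}(1), chains can be moved to nearby fibers. So there are small $\theta,r_0>0$ with the following property. Every ball of radius $r\le r_0$ in $\R^k$ contains a closed ball of radius $\theta r$ over which no fiber has a $\theta r$-chain in $B(o,1/4)$ of diameter at least $r/\theta$.

Fix $r\le\eps$ with $r|a_i|\le r_0$ for all $i$. Starting from $V_0=\overline B(h(o),r_0)$, choose nested closed balls $V_n$ of radii $r_0\theta^n$. To obtain $V_{n+1}$, apply the last property to $V_n+ra_i$, where $i\equiv n\pmod M$, and translate back. Let $t$ be the common point of the balls $V_n$. Then for each $i$ and each $\tau\le\tau_0$,
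\begin{equation}\label{eq:disc}
\text{every $\tau$-chain in $F_i\cap B(o,1/4)$ has diameter at most $C_2\tau$.}
\end{equation}
Here $\tau_0$ and $C_2$ depend only on $M$, $\theta$ and $r_0$.

As $r_0$ is small, Lemma~\ref{lem:basic}(1) and (2) give points $y_i\in F_i\cap B(o,1/8)$ at mutual distances at least $\sigma=\sigma(M)>0$. Fix $\tau_*\le\tau_0$ with $C_2\tau_*\le\min\{\sigma/3,1/20\}$. Let $H_i$ be the set of points joined to $y_i$ by a $\tau_*$-chain in $F_i$. These compact sets are at mutual distances at least $\sigma/3$.

For $\tau=2^{-n}\tau_*$, partition $H_i$ into the classes of points joined by $\tau$-chains. These partitions are finite and nested. By \eqref{eq:disc} and Lemma~\ref{lem:basic}(2), each class has diameter at most $C_2\tau$ and $\HH^1$-measure comparable to $\tau$. Order $H_i$ linearly so that every class is an order interval, and put
\[
\psi(x)=\HH^1(\{y\in H_i:y\le x\}).
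\]
The classes of one partition are mapped onto non-overlapping intervals of length comparable to $\tau$. Hence $\psi$ is regular and maps $H_i$ onto $[0,\HH^1(H_i)]$. Dividing $\psi$ by a constant gives (ii).
\end{proof}

We can now finish the proof of Proposition~\ref{prop:step}. Let $\delta$ be as in Lemma~\ref{lem:sparse}, and let $\{p_1,\dots,p_M\}$ be $\delta/2$-dense in the unit ball of $\R^k$. Take a dense sequence $(a^n_1,\dots,a^n_M)$ in $(\R^k)^M$. Choose points $z_n\ne o$ whose distances $d_n=d(o,z_n)$ satisfy $d_1\le1/4$ and $d_{n+1}\le d_n/10$. Let $S_n$ be a copy lying in $B(z_n,d_n/10)$, with ratio $\lambda_n$ and orthogonal part $O_n$.

Apply Lemma~\ref{lem:blocks} to the vectors $O_n^{-1}a^n_i$ with $\eps=1/n$, obtaining $r_n$, $H^n_i$ and $\psi_n$. Define
\[
E=\{o\}\cup\bigcup_{n,i}S_n(H^n_i),\qquad \psi(o)=0,\qquad \psi(S_nx)=d_n+\lambda_n\psi_n(x).
\]
The distances $d_n$ decrease geometrically and the maps $\psi_n$ are uniformly regular, so $\psi\colon E\to\R$ is regular. The $n$th part of $E$ lies in $M$ fibers, and fibers are uniformly porous by Lemma~\ref{lem:basic}(1), since $k\ge1$. So the compact set $E$ is porous.

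Let $Y$ be given by Theorem~\ref{thm:insert}. Suppose that $Y\succeq X$, and let $g$ and $A$ be as in part (2) of that theorem. Pass to a subsequence along which $Aa^n_i\to p_i$ for all $i$, and put $r_n'=\lambda_nr_n$.

In case (i), let $\Gamma^n_i$ be the image under $g\circ S_n$ of the chain through $H^n_i$. In case (ii), let $\Gamma^n_i=g(S_n(H^n_i))$; by \eqref{eq:g} this is a curve. In both cases the following hold.
\begin{itemize}
\item The set $\Gamma^n_i$ lies in the fiber over $b_n+r_n'Aa^n_i$, where $b_n$ does not depend on $i$.
\item Any two of its points are joined in it by an $o(r_n')$-chain, and $\diam\Gamma^n_i/r_n'\to\infty$ by \eqref{eq:chain}.
\item It passes within $Cr_n'$ of a point $x_n\in B(o,1)$ that does not depend on $i$. This follows from \eqref{eq:g}, applied to the points where $\psi_n=0$.
\end{itemize}
For large $n$ this contradicts Lemma~\ref{lem:sparse}, with $x=x_n$, $r=r_n'$ and $\ell$ a large fixed multiple of $r_n'$. Proposition~\ref{prop:step} is proved.

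\subsection{Proof of Theorem~\ref{thm:diff}}

Part (1) follows from Lemma~\ref{lem:chart} and repeated use of Proposition~\ref{prop:step}.

For (2), recall that $k\le Q$ by Lemma~\ref{lem:basic}(2) and that rectifiable BPI spaces are minimal. So it remains to show that $X$ is rectifiable when $k=Q$. This also follows from \cite{Da}, but here the argument is short. By Lemma~\ref{lem:basic}, the map $h$ is open on $B(o,1)$ and its fibers there have bounded cardinality. Take a fiber of maximal cardinality. Near each of its points $h$ is injective, and hence biLipschitz by Lemma~\ref{lem:basic}(1). Copies of such a neighborhood cover $X$ up to a porous set, so $X$ is rectifiable. \qed

\section{Minimal BPI spaces of non-integer dimension}\label{sec:min}

\subsection{Defining the spaces}

Fix integers $k\ge0$ and $m\ge2$, and a real number $0<\lambda\le1/10$. Put
\[
s=\frac{\log m}{\log(1/\lambda)},\qquad \Sigma=[m]^\N_\lambda,\qquad P=[0,1]^k\times\Sigma.
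\]
Every $s>0$ arises in this way, and $P$ is Ahlfors $(k+s)$-regular. For $w\in[m]^n$, let $[w]\subset\Sigma$ be the corresponding cylinder.

The only interval of generation $0$ is $[0,1]$. Cut each interval of generation $n-1$, from the left, into intervals of length $\lambda^n$, letting the last one absorb the remainder. These are the intervals of generation $n$, and their lengths lie in $[\lambda^n,2\lambda^n)$. Let $\W_n$ be the set of points of $[0,1]^k$ having a coordinate that first appears as an endpoint in generation $n\ge1$. It is a union of hyperplanes, the \emph{walls of level $n$}. Put $\delta_n(x)=\dist(x,\W_n)$, so that $\delta_n\le2\lambda^n$. If $k=0$ there are no walls, and we put $\delta_n=\lambda^n$. Define
\[
d_L((x,\omega),(y,\tau))=\max\Big\{|x-y|,\ \sup_{n:\,\omega_n\ne\tau_n}\big(\delta_n(x)+\delta_n(y)\big)\Big\}.
\]
This is a semi-distance. Indeed, it is the supremum of $|x-y|$ and the pullbacks of the distance on a star with $m$ rays, under the maps that send $(x,\omega)$ to the point at height $\delta_n(x)$ on the ray $\omega_n$.

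Let $L=L(k,m,\lambda)$ be the metric quotient, and let $h(x,\omega)=x$. Thus the $n$th digit is forgotten over $\W_n$.

The projection $P\to L$ is Lipschitz. Suppose that $d_L((x,\omega),(y,\tau))\le r$, that $\omega_n\ne\tau_n$, and that $\lambda^n>2r$. Then $\delta_n(x)\le r$. For a given $x$ there are at most $k$ such $n$, because distinct endpoints of generations at most $n$ are at least $\lambda^n$ apart. Hence the projection is regular, and $L$ is Ahlfors $(k+s)$-regular.

A \emph{cell of level $n$} is a product of $k$ intervals of generation $n$ and a cylinder $[w]$ with $w\in[m]^n$. If all the intervals have length $\lambda^n$, the cell is the image of $P$ under a \emph{cell map}
\[
S(x,\omega)=(a+\lambda^nx,\,w\omega).
\]
It satisfies $d_L(Sp,Sq)\le\lambda^nd_L(p,q)$, with equality over $[0.4,0.6]^k$. Over the image of this cube, $\delta_j\ge0.4\lambda^n$ for all $j\le n$. So $S$ induces a copy of the ball of radius $1/10$ about a fixed point over the center of $[0,1]^k$. Every ball contains such a cell of comparable size. Therefore $(L,h)$ is self-similar, and $L$ is BPI.

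\begin{lemma}\label{lem:Lchart}
If $k\ge1$, then $h$ is a chart on $L$. The differential of a Lipschitz function $u$ is almost everywhere its partial gradient $\nabla_xu$.
\end{lemma}

\begin{proof}
The projection is injective off the walls, so $\nabla_xu$ is defined almost everywhere on $L$. Let $p=(x,\omega)$ be a Lebesgue point of $\nabla_xu$ on $L$. After subtracting a linear function of $h$, we may assume that $\nabla_xu(p)=0$.

We claim that $u$ has oscillation $o(\lambda^n)$ on the cells $I\times[w]$ of level $n$ within distance $C\lambda^n$ of $p$. Fix $J\in\N$. For each extension $w'$ of $w$ of length $n+J$, let $u_{w'}(y)$ be the mean of $u(y,\cdot)$ over $[w']$. These functions are uniformly Lipschitz, and the mean of $|\nabla u_{w'}|$ over $I$ tends to zero as $n\to\infty$. By the Euclidean Poincar\'e inequality, their oscillation on $I$ is $o(\lambda^n)$. If $w'$ and $w''$ differ only in the digit $j\in(n,n+J]$, then $u_{w'}=u_{w''}$ on the nonempty set $I\cap\W_j$. Also $|u-u_{w'}|\le C\lambda^{n+J}$ on $I\times[w']$. So the oscillation of $u$ on the cell is at most $o(\lambda^n)+C\lambda^{n+J}$. As $J$ is arbitrary, the claim follows.

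Now let $q=(y,\tau)$ be at a small distance $r$ from $p$, and let $n$ be the largest integer with $\lambda^n>2r$. At most $k$ of the first $n$ digits of $\omega$ and $\tau$ differ, and $\delta_j(x)\le r$ for each such digit $j$. For each of them, move from $x$ to $\W_j$, change the digit, and return. Then move to $y$ and change the remaining digits. This joins $p$ to $q$ through a bounded number of cells as in the claim. Hence $u(q)-u(p)=o(r)$. Uniqueness of the differential is seen by restricting to $[0,1]^k\times\{\omega\}$.
\end{proof}

Theorem~\ref{thm:minimal} now follows from the next proposition, applied with $k=\lfloor Q\rfloor$.

\begin{proposition}\label{prop:min}
If $s<1$, then $L$ is minimal in looking down.
\end{proposition}

Together with Theorem~\ref{thm:diff}, this shows that for $k\ge1$ the space $L$ is minimal exactly when $s<1$.

\subsection{A splitting lemma}

Write $\one=(1,\dots,1)$.

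\begin{lemma}\label{lem:split}
Given $D,J,m\in\N$, there is $M\in\N$ with the following property. Every finite family of nonzero vectors in $\{0,\dots,J\}^{D'}$, $D'\le D$, with sum $mM\one$ splits into $m$ subfamilies, each with sum $M\one$.
\end{lemma}

\begin{proof}
By repeating coordinates we may assume that $D'=D$. Call a family \emph{balanced} if its sum is a multiple of $\one$. A balanced family splits into minimal nonempty balanced families. The multiplicity vectors of the minimal families form an antichain in a finite power of $\N\cup\{0\}$, so there are finitely many of them by Dickson's lemma. Their sums are therefore $j\one$ with $j\le J_1$ for some $J_1$.

Put $F=J_1!$ and $M=J_1F$. Split the given family into minimal balanced ones. For each $j$, merge those with sum $j\one$ into groups with sum $F\one$, as far as possible. What is left has sum $j'\one$ with $j'<J_1F=M$, and $F$ divides $j'$ because it divides $mM$. Put this remainder in the first subfamily, and fill all the subfamilies with groups.
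\end{proof}

\subsection{Mapping back: Proof of Proposition~\ref{prop:min}}

Let $Y$ be a BPI space with $L\succeq Y$. We will construct a Lipschitz map back to $L$ one digit at a time.

\emph{Step 1: blowing up.} By Lemma~\ref{lem:blow}, applied to the cell maps, there is a regular $d_L$-Lipschitz map $g$ from $P$ to a weak tangent $Y'$ of $Y$. We show that, after replacing $Y'$ by one of its weak tangents, we may also assume that
\begin{equation}\label{eq:height}
|x-y|\le C\,d(g(x,\omega),g(y,\tau)).
\end{equation}
There is nothing to prove if $k=0$, so let $k\ge1$.

Fix $\omega_0$. The regular map $g(\cdot,\omega_0)$ has image of positive $\HH^k$-measure. By Kirchheim's theorem \cite{Ki}, it is biLipschitz on a set of positive measure. Extend the inverse to a Lipschitz map $u\colon Y'\to\R^k$. The Jacobian of $u\circ g(\cdot,\omega_0)$ is not almost everywhere zero. Jacobians are weakly continuous under uniform convergence with bounded Lipschitz constants, so the same is true for all $\omega$ near $\omega_0$.

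By Lemma~\ref{lem:Lchart}, the map $u\circ g$ has an invertible differential $A$ at some point. Compose $g$ with cell maps $S_j$ whose cells are within a bounded multiple of their size from that point and shrink to it. After rescaling, a subsequence converges to a regular map $g'$ with
\[
|A(x-y)|\le \operatorname{Lip}(u)\,d(g'(x,\omega),g'(y,\tau)).
\]
This gives \eqref{eq:height}. Since $Y\succeq Y'$, it suffices to prove that $Y'\succeq L$.

\emph{Step 2: clusters.} A \emph{chamber of level $n$} is the closure of a component of $[0,1]^k\setminus\W_n$. It is a box with sides at most $4\lambda^n$. Its interior meets at most one wall of lower level in each coordinate direction.

Choose $C_1$ such that $\diam g(I\times[w])\le C_1\lambda^n$ for every chamber $I$ of level $n$ and every $w\in[m]^n$. Call $w,w'\in[m]^n$ \emph{adjacent over $I$} if
\[
\dist\big(g(I\times[w]),\,g(I\times[w'])\big)\le C_1\lambda^n.
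\]
The connected components of this relation are the \emph{clusters over $I$}.

If a cluster has $N$ words, the corresponding subset of $P$ has image of diameter at most $2C_1N\lambda^n$. By regularity it is covered by $C$ balls of radius $CN\lambda^n$. Each such ball meets at most $CN^s$ cylinders of length $n$. Thus $N\le CN^s$. Since $s<1$, \emph{all clusters have at most $J$ elements}, with $J$ independent of $n$ and $I$.

Suppose that a chamber $I'$ of level $j<n$ meets $I$. If two words are adjacent over $I$, then their prefixes of length $j$ are adjacent over $I'$, because $3C_1\lambda^n\le C_1\lambda^j$. Hence
\begin{equation}\label{eq:nested}
\text{the prefixes of length $j$ of a cluster over $I$ lie in one cluster over $I'$.}
\end{equation}

\emph{Step 3: colorings.} Let $M$ be given by Lemma~\ref{lem:split} with $D=2^km^k$. For each chamber $I$ of level $n$ we construct a map
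\[
\chi_I\colon[M]\times[m]^n\to[m]
\]
that is constant on each \emph{block} $\{i\}\times\Gamma$, where $\Gamma$ is a cluster over $I$. Call $x$ \emph{generic} if it lies on no wall, and let $I_n(x)$ be its chamber of level $n$. We require that, for generic $x$, the map
\[
\Phi^n_x(i,w)=\big(\chi_{I_1(x)}(i,w|_1),\dots,\chi_{I_n(x)}(i,w|_n)\big)
\]
from $[M]\times[m]^n$ to $[m]^n$ take every value exactly $M$ times. Here $w|_j$ is the prefix of length $j$. For $n=0$ the requirement is trivial.

Suppose that the levels below $n$ have been treated, and fix a chamber $I$ of level $n$. The walls of lower level that meet its interior have levels in a set $\mathcal J$ with $\#\mathcal J\le k$. They cut $I$ into at most $2^k$ boxes $\beta$. For generic $x\in\beta$, the map $\Phi^{n-1}_x$ depends only on $\beta$. Regard it as a map $\Phi_\beta$ on $[M]\times[m]^n$ that ignores the last letter. It takes every value exactly $mM$ times, and it is constant on blocks by \eqref{eq:nested}. Its digits with index outside $\mathcal J$ do not depend on $\beta$.

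Fix the values of those digits, and consider the blocks on which they are taken. To such a block $\mathcal B$ assign a vector indexed by the pairs $(\beta,\xi)$ with $\xi\in[m]^{\mathcal J}$. Its entry is $\#\mathcal B$ if the digits of $\Phi_\beta(\mathcal B)$ with index in $\mathcal J$ are $\xi$, and $0$ otherwise. These vectors have at most $D$ entries, each at most $J$, and their sum is $mM\one$. Split them by Lemma~\ref{lem:split}, and let $\chi_I$ equal $j$ on the blocks of the $j$th subfamily. Do this for every choice of the fixed digits. Then $(\Phi_\beta,\chi_I)$ takes every value exactly $M$ times for each $\beta$, as required.

\emph{Step 4: the map.} For generic $x$ define
\[
\Psi(x,\omega)=\Big(x,\big(\chi_{I_n(x)}(1,\omega|_n)\big)_{n\ge1}\Big)\in P.
\]
Let $p=(x,\omega)$ and $q=(y,\tau)$ with $x,y$ generic, and suppose that the $n$th digits of $\Psi(p)$ and $\Psi(q)$ differ. If $I_n(x)\ne I_n(y)$, the segment from $x$ to $y$ meets $\W_n$, and so $\delta_n(x)+\delta_n(y)\le|x-y|$. If $I_n(x)=I_n(y)$, then $\omega|_n$ and $\tau|_n$ are in different clusters, and so
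\[
\delta_n(x)+\delta_n(y)\le4\lambda^n\le(4/C_1)\,d(g(p),g(q)).
\]
Together with \eqref{eq:height}, this gives
\[
d_L(\Psi(p),\Psi(q))\le C\,d(g(p),g(q)).
\]
Thus $\Psi$ induces a Lipschitz map from a dense subset of $g(P)$ to $L$. It extends to a Lipschitz map $f\colon g(P)\to L$.

For generic $x$, the compact set $\Psi(\{x\}\times\Sigma)$ meets at least $m^n/M$ cylinders of length $n$, for every $n$. So it has measure at least $1/M$ in $\{x\}\times\Sigma$, for the uniform probability measure. By Fubini's theorem and the regularity of $P\to L$, the image of $f$ has positive measure. Hence $Y'\succeq L$. \qed

\section{Homogeneous groups}\label{sec:groups}

A \emph{homogeneous group} is a simply connected nilpotent Lie group $\G$ whose Lie algebra is graded by real weights, $\bigoplus_{\alpha\ge1}V_\alpha$ with $[V_\alpha,V_\beta]\subset V_{\alpha+\beta}$. Its dilations multiply $V_\alpha$ by $t^\alpha$. A \emph{homogeneous distance} is a left-invariant distance, inducing the manifold topology, that these dilations multiply by $t$. Such distances exist \cite{HS}. In exponential coordinates, with $o$ the identity,
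\begin{equation}\label{eq:box}
d(o,x)\text{ is comparable to }\max_\alpha|x_\alpha|^{1/\alpha}.
\end{equation}
The group is Ahlfors regular of dimension $Q=\sum\alpha\dim V_\alpha$ and is isometric to its weak tangents. It is \emph{Euclidean} if the only weight is $1$. The projection $h(x)=x_1$ is a homomorphism to $V_1$, which may be trivial, and $(\G,h)$ is self-similar.

The spaces of Section~\ref{sec:min} provide the obstruction in this case.

\begin{lemma}\label{lem:noL}
There is no regular map from $L(1,2,\lambda)$ to a homogeneous group.
\end{lemma}

\begin{proof}
Suppose that $g$ is such a map. By Lemma~\ref{lem:Lchart}, the map $h\circ g$ is differentiable at some point. Blow up there along cell maps, using translations and dilations in the target. We obtain a regular $d_L$-Lipschitz map $g\colon[0,1]\times\Sigma\to\G$ with $h(g(t,\omega))=tv+b$ for some $v,b\in V_1$.

By \eqref{eq:box}, the element $g(t,\omega)^{-1}g(t+\tau,\omega)$ equals $\tau v+o(\tau)$ in exponential coordinates. Hence
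\[
g(t,\omega)=g(0,\omega)\exp(tv).
\]
If $\omega$ and $\omega'$ differ only in the $n$th digit, then $g(t,\omega)=g(t,\omega')$ for $t\in\W_n$, and so $g(0,\omega)=g(0,\omega')$. By continuity, $g(0,\cdot)$ is constant. This contradicts regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Euclidean groups are rectifiable and hence minimal. Suppose that $\G$ is not Euclidean, and let $\beta$ be its least weight greater than $1$.

Let $u$ be a smooth function equal to $1$ on $B(o,1/2)$ and to $0$ outside $B(o,1)$. Its left-invariant derivatives are bounded. So for $d(y,z)\le1$ we get from \eqref{eq:box} that
\[
|u(y)-u(z)|\le C|h(y)-h(z)|+Cd(y,z)^\beta.
\]
Thus \eqref{eq:flat} holds on every sufficiently small copy, and (F) is satisfied.

Choose an integer $N\ge10$ with $4N\le N^\beta$, and a small nonzero $v\in V_\beta$. By \eqref{eq:box}, the map
\[
\omega\mapsto\exp\Big(\sum_{n\ge1}2(\omega_n-1)N^{-\beta n}\,v\Big)
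\]
is a biLipschitz embedding of $[2N]^\N_{1/N}$ onto a set $E\subset B(o,1/2)\cap h^{-1}(0)$. The dimension of $E$ is less than $\beta\le Q$, so $E$ is porous. Identify $[2N]$ with $[N]\times[2]$ and expand the first factor in base $N$. This gives a regular surjection
\[
\psi\colon E\to[0,1]\times[2]^\N_{1/N}\to L(1,2,1/N).
\]

Let $Y$ be the BPI space given by Theorem~\ref{thm:insert}, so that $\G\succeq Y$. Suppose that $Y$ looks down on a homogeneous group $\G'$. Theorem~\ref{thm:insert}(1) then gives a regular map $g\colon E\to\G'$ satisfying \eqref{eq:g}. Since $h$ vanishes on $E$, the map $g$ factors through a regular map $L(1,2,1/N)\to\G'$. This contradicts Lemma~\ref{lem:noL}.
\end{proof}

\end{document}
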